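\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\congpl}{\cong_{\mathrm{PL}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Deleting the Cappell--Shaneson block\\ from a triangulated \(4\)-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faber and Murphy showed by a computer-assisted argument that the
four-pentachoron census sphere \(Q\) is PL standard. The triangulation \(Q\)
contains a block \(C\) of two pentachora. We prove that \(C\) can be deleted
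from every closed triangulated \(4\)-manifold in which it occurs, of any size
and any topological type, without changing the PL type. Deleting it from
\(Q\) leaves a suspension of \(S^3\), so the standardness of \(Q\) is the
smallest case of the theorem. The proof uses no computer. It shows that
\(C\) always contributes a Cappell--Shaneson sphere as a connected summand.
Consequently no minimal triangulation contains \(C\), and, given the
published four-pentachoron census, every six-pentachoron homotopy \(S^4\) or
homotopy \(\CP^2\) containing \(C\) is standard. We also describe all closed
triangulations containing \(C\), and show that every contractible manifold
obtained by cutting \(Q\) along tetrahedra is a PL ball.
\end{abstract}

\section{The block and the main result}\label{sec:main}

The census of Burke, Burton and Spreer~\cite{BBS} left one four-pentachoron
homotopy sphere unidentified, the triangulation \(Q\) with signature
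\[
 \texttt{eAMPcaabcddd+aoa+aAa8aQara}.
\]
Faber and Murphy~\cite[Theorem~1.1]{FM} proved that \(Q\congpl S^4\). We
prove a statement about every triangulation that shares two particular
pentachora with \(Q\).

Triangulations here are generalized: they consist of pentachora
(\(4\)-simplices) with facets glued affinely in pairs. A \emph{closed
triangulated manifold} is a connected triangulation with no free facet, no
face identified with itself by a non-identity map, and all vertex links PL
\(3\)-spheres. It need not be orientable.

Take pentachora \(A\) and \(B\) with vertices \(0,\dots,4\). The \emph{block}
\(C\) is defined by the four order-preserving gluings
\begin{equation}\label{eq:C}
\begin{aligned}
 g_1&\colon A(0134)=B(0123),&\qquad g_2&\colon A(0124)=B(0234),\\
 g_3&\colon A(1234)=B(0134),& g_4&\colon B(0124)=B(1234).
\end{aligned}
\end{equation}
Its free facets are \(X=A(0123)\) and \(Y=A(0234)\). We call the
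order-preserving map \(\iota\colon X\to Y\) the \emph{fold}. A triangulation
\(T\) \emph{contains} \(C\) if two of its pentachora can be labelled so that
\eqref{eq:C} holds. Nothing is assumed about the other gluings. The
\emph{deletion} \(T^\flat\) is formed by removing \(A\) and \(B\), and gluing
the two exposed facets to each other by \(\iota\).

\begin{theorem}\label{thm:main}
Let \(T\) be a closed triangulated \(4\)-manifold containing \(C\). Then
\(X\) and \(Y\) are glued to pentachora outside \(C\), the deletion
\(T^\flat\) is a closed triangulated \(4\)-manifold with two fewer
pentachora, and
\[
 T\congpl T^\flat .
\]
\end{theorem}

In particular, a triangulation of a closed PL \(4\)-manifold with the least
possible number of pentachora never contains \(C\). The sphere \(Q\) contains
\(C\), and \(Q^\flat\) is the suspension of a one-tetrahedron \(3\)-sphere
(Appendix~\ref{sec:data}). Thus the theorem includes \(Q\congpl S^4\).

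\begin{corollary}[Beyond four pentachora]\label{cor:census}
Let \(T\) be a closed triangulated \(4\)-manifold with \(n\) pentachora that
contains \(k\) copies of \(C\), no two sharing a pentachoron. Suppose that
\(n\le 2k+4\). If \(T\) is homotopy equivalent to \(S^4\) or to \(\CP^2\),
then it is PL homeomorphic to the standard \(S^4\) or \(\CP^2\),
respectively. This applies in particular when \(n=6\) and \(T\) contains
\(C\).
\end{corollary}

\begin{proof}
Deleting one copy leaves the gluings \eqref{eq:C} of the others intact, so
we may delete all of them and assume \(n\le4\). By
\cite[Tables~1--2 and Section~5]{BBS}, every homotopy sphere of this size is
standard or is \(Q\), which is standard too. The homotopy projective planes
of this size form a single PL class, by the same tables. That class is the
standard one, since the standard \(\CP^2\) has a triangulation with four
pentachora~\cite{ST}.
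\end{proof}

\paragraph{Proof strategy.}
Let \(J=C/\iota\), and let \(M\) be the compact manifold obtained by
truncating the vertex of \(J\). We find a compact manifold \(K\) with
\begin{equation}\label{eq:chain}
 T\congpl K\cup_\partial M,\qquad
 T^\flat\congpl K\cup_\partial(S^1\times D^3),\qquad
 K\congpl T^\flat\,\#\,(S^2\times D^2).
\end{equation}
The obstacle is that \(C\) is not a manifold, and that the rest of \(T\)
could a priori identify its boundary faces further.
Section~\ref{sec:position} excludes such identifications, and
Section~\ref{sec:exterior} replaces \(C\) by \(M\).
Section~\ref{sec:fiber} shows that \(M\) is a Cappell--Shaneson knot
exterior. Its fillings are standard by a theorem of Gompf, and
\eqref{eq:chain} then gives \(T\congpl T^\flat\,\#\,S^4\)
(Section~\ref{sec:CS}). Section~\ref{sec:applications} treats the inverse
operation and the balls cut from \(Q\).

\paragraph{Relation to earlier work.}
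The ideal triangulation \(J\) is due to Budney, Burton and
Hillman~\cite{BBH}, who identified it topologically. Burke, Burton and
Spreer noticed that a two-pentachoron subcomplex of \(Q\) closes up to
\(J\)~\cite[Section~5]{BBS}. The closest result to ours is that of Faber
and Murphy. They obtain \(Q\congpl M\cup(S^2\times D^2)\) from certified
moves on an 832-pentachoron model of \(Q\), and we follow them in finishing
with the theorems of Gluck and Gompf. Their certificate concerns \(Q\) alone.
The new step here is to extract \(M\) from \(C\) locally, in an arbitrary
ambient triangulation.

The PL fibration of \(M\) is not new: see Issa~\cite{Issa} and
\cite[Proposition~4.4]{FM}. We include a short proof so that the whole
argument can be checked by hand. It layers simplices on a fiber, as Floyd
and Hatcher do in dimension three~\cite{FH}; Issa's thesis is the earlier
four-dimensional construction. Folding a two-triangle torus to produce a
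Dehn filling is a familiar device from layered triangulations~\cite{JR}.

We do not complete the six-pentachoron census. Section~\ref{sec:open} says
what remains.

\section{The position of the block in a closed manifold}\label{sec:position}

\subsection{The faces of the block}

Following \eqref{eq:C} around each triangle gives five classes:
\begin{align*}
 t_0&\colon A(124)=B(014)=B(124)=B(234),\\
 t_1&\colon A(012)=B(023)=A(034),\\
 t_2&\colon A(023),\\
 t_3&\colon A(013)=B(012)=B(123)=A(134)=B(034)=A(024),\\
 t_4&\colon A(123)=B(013)=A(014)=B(024)=B(134)=A(234).
\end{align*}
The link of \(t_0\) is a circle, and the other four links are arcs from \(X\)
to \(Y\). Write \(g_i\) also for the tetrahedron produced by the gluing
\(g_i\). Number the vertices of each tetrahedron \(0,1,2,3\) in increasing
order. If its faces \(123,023,013,012\) are \(t_a,t_b,t_c,t_d\), then
\((a,b,c,d)\) is as follows.
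\begin{equation}\label{eq:faces}
\begin{array}{cccccc}
 g_1&g_2&g_3&g_4&X&Y\\ \hline
 (3,1,4,3)&(0,3,4,1)&(4,3,0,4)&(0,4,0,3)&(4,2,3,1)&(4,1,3,2)
\end{array}
\end{equation}

With this numbering, let \(F\) be the complex made from \(X\) and \(Y\) using
only the identifications
\begin{equation}\label{eq:F}
 X(012)=Y(023),\quad X(023)=Y(012),\quad X(013)=Y(013),\quad X(123)=Y(123).
\end{equation}
It has two vertices, \(w\) (label \(0\)) and \(v\) (labels \(1,2,3\)). It has
three edges,
\[
 \alpha=\{01,02,03\},\qquad \beta=\{12,23\},\qquad \delta=\{13\},
\]
where the labels refer to both tetrahedra. The fold extends to an involution
\(\iota\) of \(F\), fixing \(t_3\) and \(t_4\) and exchanging \(t_1\) with
\(t_2\). It acts as a reflection on each of the three circles that are the
edge links of \(F\). The quotient \(Z=F/\iota\) is a tetrahedron with
\(012=023\), that is, the cone on a one-triangle M\"obius band.

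\begin{lemma}\label{lem:pants}
The block has one vertex and one edge \(e\). The link \(P\) of \(e\) is a
pair of pants, bounded by the links of \(\alpha,\beta,\delta\) in \(F\).
\end{lemma}

\begin{proof}
The classes \(\alpha,\beta,\delta\) give
\[
 A(01)=A(02)=A(03)=A(04),\quad A(12)=A(23)=A(34),\quad A(13)=A(24).
\]
The identity \(A(013)=A(134)\) merges these three classes and adds \(A(14)\).
Every edge of \(B\) lies in a facet glued to \(A\). So there is one edge, and
since \(A(01)=A(13)\) there is one vertex. No face is identified with itself
by a non-identity map, because the gluings preserve order. Hence \(P\) is a
connected surface. It has three boundary circles and Euler characteristic
\(5\cdot3-6\cdot6+2\cdot10=-1\).
\end{proof}

\subsection{The complement of the block}

Let \(R\) be a triangulation with exactly two free facets, labelled \(X\) and
\(Y\), and with no face identified with itself by a non-identity map. Call
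\(R\) \emph{admissible} if
\begin{itemize}
\item walking around the triangles of \(R\) pairs the faces of \(X\) and
\(Y\) exactly as in \eqref{eq:F};
\item \(\alpha,\beta,\delta\) are distinct edges of \(R\) whose links are
disks, and all other edge links are spheres.
\end{itemize}

\begin{lemma}\label{lem:position}
If a closed triangulated manifold \(T\) contains \(C\), then \(X\) is not
glued to \(Y\), and the pentachora outside \(C\) form an admissible
triangulation \(R\).
\end{lemma}

\begin{proof}
The interior of \(P\) embeds in the link of \(e\) in \(T\), which is a
\(2\)-sphere. The complement of a slightly shrunken copy of \(P\) consists of
three disjoint disks, each containing the image of one boundary circle of
\(P\). These three images are therefore disjoint. It follows that an
identification in \(T\) between two triangles of \(F\) can only match edges
belonging to the same class \(\alpha\), \(\beta\) or \(\delta\). The edges
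of \(t_1,t_2,t_3,t_4\) have classes
\[
 (\alpha,\alpha,\beta),\quad(\alpha,\alpha,\beta),\quad
 (\alpha,\alpha,\delta),\quad(\beta,\beta,\delta).
\]
So the only possible coincidence is \(t_1=t_2\).

Suppose that it occurs. By \eqref{eq:faces},
\(\partial(g_4+X)=t_1+t_2=0\) modulo \(2\). The eight corner triangles of
\(g_4\) and \(X\) then form a mod \(2\) cycle in the link of the vertex of
\(C\) in \(T\). The gluing \(g_4\) fixes the vertex \(4\) of \(B\), so it
joins two faces of the corner tetrahedron there. An arc between these faces
closes up to a loop that crosses the cycle exactly once. This is impossible
in \(S^3\). Hence \(t_1,\dots,t_4\) are distinct in \(T\).

A gluing of \(X\) to \(Y\) would now have to preserve the labels on \(t_3\)
and on \(t_4\). It would be the fold, which identifies \(t_1\) with \(t_2\).
So there is no such gluing.

For \(1\le i\le4\), the link of \(t_i\) in \(T\) consists of one arc in \(C\)
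and one arc in \(R\). The two arcs induce the same map between faces of
\(X\) and \(Y\), which is the first condition for admissibility. The whole of
\(P\) now embeds in the link of \(e\). Its three complementary disks are the
links in \(R\) of \(\alpha\), \(\beta\) and \(\delta\). All other edges of
\(R\) have the same links as in \(T\).
\end{proof}

\section{Replacing the block by a compact exterior}\label{sec:exterior}

\subsection{Truncation}

A superscript \(t\) denotes removal of small open neighbourhoods of all
vertices; thus \(M=J^t\). A closed triangulated manifold is recovered from
its truncation by capping the boundary spheres with balls. In a truncation,
each edge has a neighbourhood \(\Cone(\text{link})\times I\), compatible with
the faces and gluings. We call it the \emph{tube} of the edge.

The link of \(w\) in \(F\) is a two-triangle torus \(\Theta\), and
\(\Theta/\iota\) is a M\"obius band. By \eqref{eq:F}, \(F\) is the cone on
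\(\Theta\) with its base folded by \(\iota\). Truncating only \(w\) leaves
\begin{equation}\label{eq:V}
 V=\bigl(\Theta\times[0,1]\bigr)\big/\bigl((y,0)\sim(\iota y,0)\bigr).
\end{equation}
This \(3\)-manifold collapses to a circle and is bounded by a torus, so it
is a solid torus. Put \(V_0=F^t\). Then \(V=V_0\cup b\), where \(b\) is a
ball about \(v\) on which \(\iota\) acts as a reflection. Write
\(S=\partial b\), so that \(\partial V_0=\Theta\sqcup S\).

If \(R\) is admissible, \(R^t\) is a compact PL \(4\)-manifold. Its boundary
is the union of \(V_0\) and the vertex links of \(R\). The space \(C^t\) is
singular along \(e\), and we resolve it as follows.

\begin{lemma}[Resolving the edge]\label{lem:resolve}
There is a compact PL \(4\)-manifold \(C^\sharp\) with
\(V_0\subset\partial C^\sharp\) such that
\[
 M\congpl C^\sharp/\iota
 \qquad\text{and}\qquad
 (R\cup C)^t\congpl R^t\cup_{V_0}C^\sharp
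\]
for every admissible \(R\). The manifold
\(L=\cl(\partial C^\sharp\setminus V_0)\) is homotopy equivalent to the
vertex link of \(C\). In particular, it is connected.
\end{lemma}

\begin{proof}
Cone off the three boundary circles of \(P\) separately, and let \(D\) be a
\(3\)-ball bounded by the resulting sphere. Form \(C^\sharp\) from \(C^t\)
by replacing the tube \(\Cone(P)\times I\) with \(D\times I\). The three
capping disks, multiplied by \(I\), serve as the tubes of
\(\alpha,\beta,\delta\) in \(V_0\). This embeds \(V_0\) in
\(\partial C^\sharp\).

The spaces \((R\cup C)^t\) and \(R^t\cup_{V_0}C^\sharp\) agree outside the
tube of \(e\). In the first, a cross-section of this tube is the cone on a
\(2\)-sphere. In the second, it is \(D\) with three balls attached along
disjoint boundary disks, these balls being the cones on the links of
\(\alpha,\beta,\delta\) in \(R\). Both cross-sections are \(3\)-balls with
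the same boundary. Choose a PL homeomorphism between them that fixes the
boundary, multiply it by the identity of \(I\), and extend it by the identity.

The same argument compares \(M=C^t/\iota\) with \(C^\sharp/\iota\). The
cross-sections are now \(\Cone(P/\iota)\) and \(D/\iota\). The surface
\(P/\iota\) is a sphere, since each boundary circle is folded onto an arc.
The space \(D/\iota\) is a ball, since each capping disk is folded along a
diameter.

Finally, \(L\) arises from the vertex link of \(C\) by replacing two copies
of \(\Cone(P)\) with copies of \(D\). Both spaces are contractible and are
attached along \(P\), so the homotopy type is unchanged.
\end{proof}

\subsection{A folding lemma}

We use the following standard fact repeatedly. Attaching an external collar
to a codimension-zero submanifold of the boundary does not change a PL
manifold, and the homeomorphism can be chosen to take the submanifold to the
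free end of the collar by the obvious map.

\begin{lemma}[Folding]\label{lem:fold}
Let \(N\) be a compact PL \(4\)-manifold with \(V_0\subset\partial N\), and
put
\[
 N^+=N\cup_{V_0\times\{0\}}(V\times I).
\]
Then \(N/\iota\congpl N^+\), where \(\iota\) is applied on \(V_0\).
\end{lemma}

\begin{proof}
First let \(N'\) be a manifold with all of \(V\) in its boundary. We claim
that \(N'/\iota\congpl N'\). Attach an external collar \(V\times[0,1]\) along
\(V\times\{1\}\) and perform the fold on \(V\times\{0\}\). By \eqref{eq:V},
the folded collar is \(\Theta\times[0,1]^2\), with coordinates \((y,s,r)\)
and with \(y\sim\iota y\) over the arc \(\{s=0\}\cup\{r=0\}\). There is a PL
homeomorphism of the square that fixes \(\{r=1\}\) pointwise and carries this
arc onto \(\{s=0\}\). It turns the folded collar into an ordinary collar,
relative to \(V\times\{1\}\). This proves the claim.

Apply the claim to \(V\times\{1\}\subset\partial N^+\). We obtain
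\[
 N^+\congpl N^+/\iota
 =\bigl(N\cup(V_0\times I)\bigr)/\iota\ \cup\ (b\times I)/\iota,
\]
with \(\iota\) applied at level \(1\). The first piece is homeomorphic to
\(N/\iota\). As \(\iota\) reflects \(b\), the second piece is a \(4\)-ball.
Its boundary consists of the \(3\)-ball \((S\times I)/\iota\), along which it
meets the first piece, and the \(3\)-ball \(b\times\{0\}\), which lies in the
boundary of \(N^+/\iota\). Removing it is an elementary shelling, and this
preserves the PL type~\cite[Chapter~3]{RS}.
\end{proof}

By Lemmas~\ref{lem:resolve} and~\ref{lem:fold} we may identify \(M\) with
\((C^\sharp)^+\). Writing \(V\) for \(V\times\{1\}\), we have
\begin{equation}\label{eq:W}
 \partial M=V\cup_\Theta W,\qquad
 W=L\cup(b\times\{0\})\cup(\Theta\times I).
\end{equation}

\begin{proposition}\label{prop:decomposition}
Let \(R\) be admissible. Suppose that \(S\) is the whole boundary of a vertex
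link \(b_R\) of \(R\), and that \(b_R\) is a ball. Identify
\(V_0\cup b_R\subset\partial R^t\) with \(V\). Then
\[
 (R\cup C)^t\congpl R^t\cup_V M,
\]
and \((R/\iota)^t\) is PL homeomorphic to \(R^t\) with an open \(4\)-ball
removed from its interior.
\end{proposition}

\begin{proof}
We have
\(R^t\cup_VM=R^t\cup_{V\times\{1\}}(V\times I)\cup_{V_0\times\{0\}}C^\sharp\).
Absorbing the collar into \(R^t\) gives \(R^t\cup_{V_0}C^\sharp\), and
Lemma~\ref{lem:resolve} yields the first assertion.

For the second, \((R/\iota)^t\congpl R^t\cup_{V_0\times\{0\}}(V\times I)\) by
Lemma~\ref{lem:fold}. Let \(\Omega\subset V\times I\) be the cone on
\(b\times\{0\}\) with apex \((v,\tfrac12)\). Shelling \(\Omega\) gives a
homeomorphism from \(V\times I\) to \(\cl((V\times I)\setminus\Omega)\) that
fixes \(V_0\times\{0\}\). So \((R/\iota)^t\) is the complement of the
interior of the ball \(\Omega\) in
\(R^t\cup_{V\times\{0\}}(V\times I)\congpl R^t\).
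\end{proof}

\section{The punctured-torus fibration from one flip}\label{sec:fiber}

\subsection{Coordinates in a cubic ring}

Let \(\Gamma=\Z[\rho]\), where \(\rho^3=\rho+1\). We regard \(\Gamma\) as a
lattice in \(\Gamma\otimes\R\cong\R^3\), and put
\(T^3=(\Gamma\otimes\R)/\Gamma\). Multiplication by \(\rho\) is an
automorphism of determinant one, and
\[
 \rho-1=\rho^{-4},\qquad \rho^2-1=\rho^{-1},\qquad
 \rho^3-1=\rho,\qquad \rho^5-1=\rho^4 .
\]
Place the vertices of the two pentachora, in order, at
\[
 A=(0,1,\rho,\rho^2,\rho^3),\qquad B=(0,1,\rho^2,\rho^3,\rho^5).
\]
The gluings \(g_1,g_2,g_3,g_4,\iota\) are then induced by the maps sending
\(x\) to
\begin{equation}\label{eq:maps}
 x,\qquad \rho^2x,\qquad \rho^4(x-1),\qquad 1+\rho^{-1}x,\qquad \rho x .
\end{equation}
Let \(\sigma\) and \(\eta\) be the tetrahedra with vertices
\(\{0,1,\rho,\rho^2\}\) and \(\{1,\rho,\rho^2,\rho^3\}\), respectively.

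\begin{lemma}\label{lem:flip}
The tetrahedra \(\pm\sigma,\pm\eta,\pm\rho\eta\) form a one-vertex
triangulation \(\tau\) of \(T^3\), with edge vectors \(\pm\rho^j\) for
\(-4\le j\le2\). Changing the axis of one octahedron \(O\) turns \(\tau\)
into \(\rho\tau\).
\end{lemma}

\begin{proof}
The vectors \((u_1,u_2,u_3,u_4)=(\rho^{-1},1,-\rho,-\rho^{-3})\) sum to zero,
and the first three are a basis of \(\Gamma\). The standard six-tetrahedron
triangulation of the parallelepiped on this basis has one tetrahedron for
each cyclic order of the four \(u_i\), spanned up to translation by the
partial sums. The closed paths
\[
 (0,1,\rho^2,\rho),\qquad(1,\rho^2,\rho,\rho^3),\qquad
 (\rho,\rho^3,\rho^4,\rho^2)
\]
run through the vertices of \(\sigma,\eta,\rho\eta\) with steps in the orders
\(2143\), \(1423\), \(2134\). The negatives of these tetrahedra give the
three reversed orders. The edge vectors are, up to sign, the \(u_i\) and
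\(u_1+u_2=\rho^2\), \(u_1+u_3=-\rho^{-2}\), \(u_2+u_3=-\rho^{-4}\).

The convex hulls of \(A\) and of \(\rho^{-2}B=\rho^3-A\) are opposite
pyramids over the parallelogram \(\{0,1,\rho,\rho^3\}\). Their union is the
octahedron \(O\). Subdividing \(O\) around the axis \([1,\rho]\) gives
\(\sigma\), \(\eta\) and their images under \(x\mapsto\rho^3-x\).
Subdividing it around \([0,\rho^3]\) gives \(\rho\sigma\), the tetrahedron
\(\{0,1,\rho^2,\rho^3\}=\rho^5-\rho^2\eta\), and their images. Up to
translation, the flip thus replaces \(\pm\sigma,\pm\eta\) by
\(\pm\rho\sigma,\pm\rho^2\eta\).
\end{proof}

Let \(\Pi\) be the union of the pentachora \(A\) and \(\rho^{-2}B\), glued by
\(g_2\). Lift \(1,\rho\) to height \(0\), lift \(0,\rho^3\) to height \(1\),
and lift the two apexes to height \(\tfrac12\). Then \(\Pi\) is a convex
polytope in \(O\times\R\), whose lower and upper boundaries are the two
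subdivisions of \(O\). Its vertical thickness, extended by zero, is a PL
function \(h\) on \(T^3\) that is positive exactly on the interior of \(O\).

Now stack the copies \(\rho^n\Pi\), \(n\in\Z\), so that \(\rho^n\Pi\) carries
\(\rho^n\tau\) to \(\rho^{n+1}\tau\). Each upper facet is covered by a lower
facet of one of the next two copies. In the coordinates of \(A\) and \(B\),
the matching pairs are these.
\begin{equation}\label{eq:stack}
\begin{array}{llc}
 \text{upper facet}&\text{lower facet}&\text{gluing}\\ \hline
 A(0234)=\rho\sigma&A(0123)=\sigma&\iota\\
 A(0134)=\rho^5-\rho^2\eta&B(0123)=\rho^5-\rho^2\eta&g_1\\
 B(0134)=\rho^4(\eta-1)&A(1234)=\eta&g_3\\
 B(0124)=\rho^5-\rho^3\sigma&B(1234)=\rho^5-\rho^2\sigma&g_4
\end{array}
\end{equation}
By \eqref{eq:maps}, the stack modulo \(\rho\) has exactly the gluings of \(J\).

\subsection{The compact mapping torus}

\begin{proposition}\label{prop:fibration}
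The manifold \(M\) is PL homeomorphic to the exterior of the zero section in
the mapping torus of \(\rho\colon T^3\to T^3\). In particular,
\(\partial M\congpl S^2\times S^1\).
\end{proposition}

\begin{proof}
Let \(N\) be a small convex polyhedral neighbourhood of \(0\in T^3\), and put
\(\Phi=\cl(T^3\setminus N)\). By uniqueness of regular neighbourhoods, a PL
isotopy preserving every simplex of \(\rho\tau\) carries \(\rho N\) to \(N\).
Compose its final map with \(\rho\) and restrict to obtain
\(\psi\colon\Phi\to\Phi\). This map takes each truncated simplex of \(\tau\)
to the corresponding truncated simplex of \(\rho\tau\). Since the isotopy
fixes \(0\), the mapping torus of \(\psi\) is the exterior in the statement.

On \(\Phi\times\R\) define \(\Psi(x,r)=(\psi x,\,r+h(\psi x))\). For
\(n\ge1\), the image of \(\Phi\times\{0\}\) under \(\Psi^n\) is the graph of
\[
 h_n=h+h\circ\psi^{-1}+\dots+h\circ\psi^{-(n-1)}.
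\]
We claim that \(h_7>0\). Suppose that \(h(x)=0\), and let \(\kappa\) be the
simplex of \(\tau\) with \(x\) in its interior. Then \(\kappa\) is also a
simplex of \(\rho\tau\), and \(\psi^{-1}x\) lies in the interior of the
simplex \(\rho^{-1}\kappa\) of \(\tau\). If \(h_7(x)=0\), repeating this shows
that \(\kappa\) belongs to both \(\tau\) and \(\rho^7\tau\). But \(\kappa\)
has positive dimension, and by Lemma~\ref{lem:flip} these two triangulations
have no common edge. This proves the claim.

The region \(\{x\in O\cap\Phi,\ 0\le r\le h(x)\}\) is the image of a
truncated copy of \(\Pi\). By the claim and compactness, its translates under
\(\Psi\) form a locally finite tiling of \(\Phi\times\R\). Because
\(\Phi\times\R\) is a manifold, all face identifications in the tiling are
generated by those of facets. So \((\Phi\times\R)/\Psi\) consists of two
truncated pentachora with the incidences given by \(g_2\) and
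\eqref{eq:stack}. These are the incidences of \(M\), and no cell is
identified with itself by a non-identity map. Extending over cells by coning,
in order of dimension, gives \(M\congpl(\Phi\times\R)/\Psi\).

Finally put \(f=(h_1+\dots+h_6)/7\). Then
\[
 f\circ\psi^{-1}+h=f+h_7/7>f,
\]
so \(\Psi\) moves the graph of \(f\) strictly upwards. The region between
this graph and its image is a product \(\Phi\times I\) and a fundamental
domain for \(\Psi\). The quotient is therefore the mapping torus of \(\psi\).
\end{proof}

\section{Fillings and proof of the theorem}\label{sec:CS}

\subsection{The two facts needed about the exterior}

\begin{lemma}\label{lem:filling}
Every PL filling \(M\cup_\partial(S^2\times D^2)\) is PL homeomorphic to
\(S^4\).
\end{lemma}

\begin{proof}
Gompf~\cite[Example~3.1(a)]{Gompf}, building on earlier work including
\cite{AR,Akbulut}, proves the following. For every integer \(m\), surgery on
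the zero section of the mapping torus of
\[
 \begin{pmatrix}0&1&0\\0&1&1\\1&0&m+1\end{pmatrix}\colon T^3\to T^3,
\]
with either of its two framings, gives the standard smooth \(4\)-sphere. In
the basis \((1,\ \rho+\rho^2,\ \rho)\) of \(\Gamma\), multiplication by
\(\rho\) is this matrix with \(m=-2\).

Every homeomorphism of \(S^2\times S^1\) is isotopic to a product of factor
reflections and the Gluck twist~\cite[Theorem~5.1]{Gluck}, and the same holds
in the PL category~\cite{Hamstrom}; compare \cite[Section~5.2]{FM}. The
reflections extend over \(S^2\times D^2\). By
Proposition~\ref{prop:fibration}, every filling of \(M\) is thus one of the
two surgeries above. Diffeomorphic manifolds have PL homeomorphic compatible
triangulations.
\end{proof}

\begin{lemma}\label{lem:W}
The manifold \(W\) in \eqref{eq:W} is a solid torus, and its meridian on
\(\Theta\) is that of \(V\).
\end{lemma}

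\begin{proof}
By Lemma~\ref{lem:resolve}, \(\pi_1(W)\) is the fundamental group of the
vertex link of \(C\). This link has two vertices, the two ends of \(e\). Each
triangle \(t_i\) contributes edges \(x_i,y_i,z_i\) at its first, middle and
last vertex. We direct them from \(01\) to \(02\), from \(01\) to \(12\), and
from \(02\) to \(12\), respectively. The four corners of a tetrahedron of
type \((a,b,c,d)\) in \eqref{eq:faces} give the relations
\[
 x_dx_b=x_c,\qquad y_dx_a=y_c,\qquad z_dy_a=y_b,\qquad z_cz_a=z_b .
\]
Take \(y_3\) as a spanning tree. The first relations give
\(x_3=x_1x_2=x_2x_1\), \(x_4=x_3x_1\) and \(x_0=x_4x_3\). The second give
\(y_4=x_3\), \(y_0=x_0\) and \(y_1=y_2=x_4^{-1}\). The third give
\(z_3=x_4^{-1}\), \(z_4=x_3^{-1}\) and \(z_1=z_2=x_0^{-1}\). The fourth
relation for \(g_2\) gives \(z_0=x_1^{-1}\), and that for \(g_4\) gives
\(x_3=x_1^2\). Hence \(x_1\) generates the group.

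As \(\pi_1(W)\) is cyclic, the loop theorem compresses \(\partial W\). So
\(W\) is the connected sum of a solid torus and a closed manifold, which must
be simply connected. That manifold is a summand of
\(\partial M=S^2\times S^1\), so it is \(S^3\). The meridians of \(V\) and
\(W\) agree because \(H_1(V\cup W)\) is infinite.
\end{proof}

\subsection{The connected sum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:position}, \(T=R\cup C\) with \(R\) admissible, and
\(T^\flat=R/\iota\). One of the boundary \(3\)-spheres of
\(T^t\congpl R^t\cup_{V_0}C^\sharp\) contains the connected manifold \(L\),
whose boundary is \(\Theta\sqcup S\). Both surfaces separate this sphere.
The complement of \(L\) therefore consists of two different vertex links of
\(R\). One of them, \(E\), is bounded by \(\Theta\). The other is bounded by
\(S\) and is a ball by Alexander's theorem.

Proposition~\ref{prop:decomposition} now gives \(T^t\congpl R^t\cup_VM\), so
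\(E\cup W\) is a \(3\)-sphere. By Lemma~\ref{lem:W}, the boundary component
\(E\cup V\) of \(R^t\) is also a \(3\)-sphere. The other boundary components
of \(R^t\) are vertex links of \(T\). By the second assertion of the
proposition, \((T^\flat)^t\) is a manifold bounded by spheres. The only new
identification of lower faces made by the fold is \(t_1=t_2\), so no face is
identified with itself by a non-identity map. Thus \(T^\flat\) is a closed
triangulated manifold, PL homeomorphic to \(R^t\) with all its boundary
spheres capped.

Let \(\widehat R\) be \(R^t\) with every boundary sphere except \(E\cup V\)
capped. Then
\[
 T\congpl(\widehat R\cup_VM)\cup_{E\cup W}H
\]
for a \(4\)-ball \(H\). Put \(K=\widehat R\cup_EH\). Its boundary is
\(V\cup W\), and \(T\congpl K\cup_\partial M\).

Let \(U=V\times I\congpl S^1\times D^3\). Identify \(V\times\{0\}\) with
\(V\), and identify the rest of \(\partial U\) with \(W\), compatibly along
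\(\Theta\). This is possible by Lemma~\ref{lem:W}. Then \(U\) is a collar on
either of the two solid tori, and so
\[
 K\cup_\partial U=(\widehat R\cup_VU)\cup H\congpl T^\flat,
 \qquad H\cup_WU\congpl D^4 .
\]
The core of \(U\) thus lies inside a \(4\)-ball of \(T^\flat\). A PL circle
in a \(4\)-ball is unknotted~\cite{RS}, and \(U\) is a regular neighbourhood
of its core. It follows that \(K\congpl T^\flat\,\#\,(S^2\times D^2)\), which
completes \eqref{eq:chain}. By Lemma~\ref{lem:filling},
\[
 T\congpl T^\flat\,\#\,\bigl((S^2\times D^2)\cup_\partial M\bigr)
  \congpl T^\flat\,\#\,S^4\congpl T^\flat. \qedhere
\]
\end{proof}

\section{Insertion and cut-open balls}\label{sec:applications}

\subsection{All triangulations containing the block}

A \emph{M\"obius cone} in a triangulation is a labelled tetrahedron with
\(012=023\) and no further identifications, that is, an embedded copy of
\(Z\).

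\begin{proposition}\label{prop:insertion}
Let \(N\) be a closed triangulated \(4\)-manifold with a M\"obius cone. Unglue
this tetrahedron, call its two sides \(X\) and \(Y\) in either order, and
attach \(C\). The result is a closed triangulated manifold PL homeomorphic to
\(N\). Every closed triangulated manifold containing \(C\) arises in this way.
\end{proposition}

\begin{proof}
Let \(R\) be \(N\) with the tetrahedron unglued. The triangles \(013\) and
\(123\) each give one arc joining \(X\) to \(Y\). The triangle \(012=023\)
gives two arcs. These also join \(X\) to \(Y\), because the M\"obius band at
the corner \(0\) is one-sided in its vertex link \(S^3\). The links of
\(\alpha,\beta,\delta\) are spheres cut along arcs. So \(R\) is admissible.

By Lemma~\ref{lem:fold}, \((R^t)^+\congpl N^t\) is bounded by spheres. Since
\(v\ne w\) in \(N\), the surfaces \(S\) and \(\Theta\) bound different vertex
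links \(b_R\) and \(E\) of \(R\). Hence \(b_R\) is a ball and \(E\cup V\) is a
sphere. By Proposition~\ref{prop:decomposition} and Lemma~\ref{lem:W},
\((R\cup C)^t\) is a manifold bounded by spheres. Admissibility shows that no
face of \(R\cup C\) is identified with itself by a non-identity map. Now
apply Theorem~\ref{thm:main}.

Conversely, let \(T\) contain \(C\). The proof of the theorem showed that the
triangles, edges and vertices of \(F\) remain distinct in \(R\). The folded
facet of \(T^\flat\) is therefore a M\"obius cone.
\end{proof}

For example, for \(n\ge1\) take the \(n\)-tetrahedron layered solid torus
whose boundary edges have meridional weights \(n\), \(n+1\), \(2n+1\). Folding
its boundary along the last edge gives \(S^3\)~\cite{JR}, and the folded
triangle is an embedded M\"obius band. The suspension of this sphere has a
M\"obius cone. Inserting \(C\) gives a standard \(4\)-sphere with two vertices
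and \(2n+2\) pentachora. For \(n=1\), one of these insertions is \(Q\).

\subsection{Balls cut from the census sphere}

Faber and Murphy point out that their theorem does not settle
\cite[Conjecture~2]{BBS}, which concerns a cut-open ball \(B_C^4\). The next
result covers every ball that can be cut from \(Q\) along tetrahedra. It
applies to \(B_C^4\) if that ball arises in this way; we have not checked this
against the census data.

\begin{proposition}\label{prop:balls}
Unglue a nonempty set of tetrahedra of \(Q\), and let \(G\) be a component of
the result. If \(G\) is a contractible PL manifold, then \(G\congpl D^4\).
\end{proposition}

\begin{proof}
We use the notation and face lists of \eqref{eq:faces} and
Appendix~\ref{sec:data}. The manifold \(G\) has a handle of index \(4-i\) for
each interior \(i\)-face. The interior faces are the faces of \(Q\) in \(G\)
that lie in no unglued tetrahedron. The edge \(e\) and its vertex lie in
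every tetrahedron, so they are never interior.

Suppose first that \(G\) consists of \(\Delta_0\) alone, or that one of
\(g_1,\dots,g_4,X,Y\) is unglued. Then there is no \(2\)-handle for \(t_3\)
or \(t_4\). Of the \(2\)-handles \(t_0,t_1,t_2,u\), cancel those that are
present, in this order, against the \(1\)-handles \(g_3,g_1,X,q\). At each
step the \(2\)-handle passes over its partner once, and no other remaining
\(2\)-handle passes over it. Any remaining handle of index above one belongs
to a face containing the vertex \(o\). If \(p\) and \(s\) are both glued, the
handles of the faces containing \(o\) form a ball, which we treat as one
\(0\)-handle. Otherwise only \(c'\) can be present, and it cancels against
\(s\). So \(G\) is a contractible \(1\)-handlebody, hence a ball.

In the remaining case \(G\) contains \(C\) and \(\Delta_1\), and only
\(q,m,p,s\) can be unglued. Let \([q]\) be \(1\) if \(q\) is glued and \(0\)
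if not, and likewise for \(p\) and \(s\). Counting handles gives
\[
 \chi(G)=
 \begin{cases}
  [q]-1&\text{if \(m\) is unglued},\\
  ([q]+[s]-1)(1+[p])&\text{if \(m\) is glued}.
 \end{cases}
\]
Thus \(\chi(G)=1\) forces \(p\) to be the only unglued tetrahedron. Then
\(G\) is the complement in \(Q\) of an open regular neighbourhood of the
closure of \(p\). That closure is the cone from \(o\) on the closure of \(u\).
It is collapsible, so its regular neighbourhood is a ball. Since
\(Q\congpl S^4\), the complement is a ball by Newman's
theorem~\cite[Chapter~3]{RS}.
\end{proof}

\section{Verification and the cited inputs}

No software was run for this paper. The finite data behind
Theorem~\ref{thm:main} are the face table \eqref{eq:faces} and the identities
in \(\Z[\rho]\) of Section~\ref{sec:fiber}. Both can be derived by hand from
\eqref{eq:C}. The outside inputs are basic PL and \(3\)-manifold topology, the
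isotopy classification of homeomorphisms of \(S^2\times S^1\), and Gompf's
theorem as stated in the proof of Lemma~\ref{lem:filling}. The certificates of
\cite{FM} are not used. The computer-assisted results of \cite{BBS,ST} enter
only in Corollary~\ref{cor:census}. Even the fact that \(Q\) is a manifold
follows from Proposition~\ref{prop:insertion}.

\section{Further questions}\label{sec:open}

With six pentachora, the census gives at most four PL classes of \(S^4\), three
of \(\CP^2\) and two of the rational homology sphere
\(QS^4(2)\)~\cite[Table~3]{BBS}. By Corollary~\ref{cor:census}, a class of
either of the first two types is standard as soon as one of its members
contains \(C\). Testing this is a finite inspection of gluing tables. We have
not carried it out, and we do not claim that all six-pentachoron homotopy
spheres are standard. The theorem does not resolve \(QS^4(2)\). That manifold
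has no triangulation with four pentachora, so none of its six-pentachoron
triangulations contains \(C\).

Our homeomorphism \(T\to T^\flat\) passes through Gompf's theorem and is not
given by explicit Pachner moves. It would be interesting to find such moves,
and to know how their number must depend on the link of the apex of the
M\"obius cone.

\appendix
\section{Gluing data and concordance}\label{sec:data}

The signature of \(Q\) encodes the following gluings of pentachora
\(\Delta_0,\dots,\Delta_3\), with vertices matched in the order written. The
name beside each gluing is that of the resulting tetrahedron.
\begin{center}
\begin{tabular}{@{}cl@{\qquad\qquad}cl@{}}
\toprule
\(p\)&\(\Delta_0(1234)=\Delta_0(3104)\)&\(X\)&\(\Delta_1(0124)=\Delta_2(1034)\)\\
\(s\)&\(\Delta_0(0234)=\Delta_0(0214)\)&\(g_1\)&\(\Delta_2(1234)=\Delta_3(1234)\)\\
\(m\)&\(\Delta_0(0123)=\Delta_1(0123)\)&\(g_2\)&\(\Delta_2(0124)=\Delta_3(2304)\)\\
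\(q\)&\(\Delta_1(1234)=\Delta_1(3104)\)&\(g_3\)&\(\Delta_2(0123)=\Delta_3(1402)\)\\
\(Y\)&\(\Delta_1(0234)=\Delta_2(0234)\)&\(g_4\)&\(\Delta_3(0134)=\Delta_3(0321)\)\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The block and its deletion.}
Setting \(A(01234)=\Delta_2(41032)\) and \(B(01234)=\Delta_3(41320)\) gives
\eqref{eq:C}. The exposed facets are \(X=\Delta_1(4012)\) and
\(Y=\Delta_1(4032)\). The deletion therefore gives \(\Delta_1\) the same two
self-gluings as \(\Delta_0\). So \(Q^\flat\) is the suspension of the
tetrahedron with \(123=310\) and \(023=021\). This is the layered solid torus
with weights \(1,2,3\), folded along its edge of weight \(3\), and it is a
\(3\)-sphere~\cite{JR}.

\paragraph{The faces outside the block.}
Besides the faces of \(C\) and the tetrahedra above, \(Q\) has the vertex
\(o=\Delta_0(4)\), one edge at \(o\), and the triangles \(u=\Delta_0(123)\),
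\(c=\Delta_0(124)\) and \(c'=\Delta_0(024)\). With multiplicity, the triangles
of the four extra tetrahedra are
\[
 q\colon u,t_1,t_2,t_2;\qquad m\colon u,u,t_4,t_4;\qquad
 p\colon u,c,c,c;\qquad s\colon t_4,c,c,c'.
\]

\paragraph{The ideal triangulation.}
The triangulation of \cite{BBH} has signature \texttt{cMkabbb+aAa3blb}.
Identifying its two pentachora with \(A(13420)\) and \(B(21430)\) gives
\(J=C/\iota\).

\end{document}
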